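# Nilpotence of the link groups of $n$-quasi-isotopy: a proof by descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov and Repovš proved that a quotient of the group of a link or string link is nilpotent whenever it is functorially invariant under strong $k$-quasi-isotopy. We give a short self-contained proof. If finitely many meridians generate a non-nilpotent group, then so do finitely many conjugates of one of them, and these conjugates fit into a ball that meets the link within a single arc. After $k+1$ such steps we find two non-commuting meridians at an allowable crossing, which is impossible. Neither Baer's Theorem, nor subnormality, nor a description of the finest invariant quotient is needed. We also recover that description and the cancellation theorem that follows from it.

## 1. Introduction

### 1.1. The definitions

We work in the PL category. A *link* is an embedding $L\colon N\to M$, where either $N$ is a finite union of circles and $M=S^3$, or $N$ is a finite union of arcs, $M=I\times\mathbb R^2$ and $L$ is a string link. Both manifolds are oriented, and $L$ also stands for the image $L(N)$. The group $\pi(L)=\pi_1(M\setminus L)$ is generated by finitely many meridians, by the Wirtinger presentation.

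Let a ball $C\subset\operatorname{Int}M$ meet $L$ in a trivial two-string tangle, which we view as a crossing. Changing the crossing gives a link $L'$. On the way we pass through a singular link $f\colon N\to M$ with one double point $z$. The maps $L$, $L'$ and $f$ agree outside $L^{-1}(C)$ and send $L^{-1}(C)$ into $C$. The space $E=M\setminus(L\cup\operatorname{Int}C)$ lies in the complements of both links. Up to homotopy it is the complement of a regular neighborhood of $f(N)$.

Fix $k\ge0$. Following [MR], call $f$ a *$k$-quasi-embedding* if there are compact polyhedra $P_0=\{z\},P_1,\dots,P_k\subset M$ and arcs $J_0,\dots,J_k\subset N$, with $\partial J_0=f^{-1}(z)$, such that
$$f^{-1}(P_j)\subset J_j\quad(j\le k),\qquad P_j\cup f(J_j)\subset P_{j+1}\quad(j<k),\tag{1.1}$$
and the inclusions on the right are null-homotopic. It is *strong* if $P_1,\dots,P_k$ are balls; the null-homotopies then exist automatically. *(Strong) $k$-quasi-isotopy* is generated by ambient isotopy and the crossing changes for which $f$ is a (strong) $k$-quasi-embedding.

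Suppose that an epimorphism $p_L\colon\pi(L)\to\mathcal F(L)$ is given for every link, invariantly under ambient isotopy. We call $\mathcal F$ *functorially invariant* under (strong) $k$-quasi-isotopy if, for each of these crossing changes, some isomorphism $\mathcal F(L)\to\mathcal F(L')$ commutes with the two homomorphisms from $\pi_1(E)$. Invariance under the strong relation is the weaker requirement.

### 1.2. A motivation

For $k=0$ the relation is link homotopy, and the finest such quotient is Milnor's link group [Mi]. It is nilpotent, and every link cancels against its reflection up to link homotopy. It was asked in [MR] whether for larger $k$ the linking of components can accumulate under connected sum, as knotting does. By Stallings' Theorem, a nilpotent quotient of $\pi(L)$ cannot detect such accumulation. So it matters whether any invariant quotient fails to be nilpotent.

### 1.3. Main results

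None does. This is the main theorem of [MR], stated there as Corollary 3.7.

**Theorem 2.6.** *If $\mathcal F$ is functorially invariant under strong $k$-quasi-isotopy for some $k$, then $\mathcal F(L)$ is nilpotent for every link or string link $L$.*

The entire proof is in §2. It uses only the Wirtinger presentation, general position and regular neighborhoods, and all the group theory is proved on the spot.

In §3, which is not needed for Theorem 2.6, we identify the finest invariant quotient $\mathcal G_k(L)$ and deduce the form of the result announced in the abstract of [MR]. Let $L\#\rho L$ be the componentwise sum of $L$ with its reflection, taken along mirror-symmetric bands (for string links, by stacking).

**Corollary 3.2.** *The group $\mathcal G_k(L\#\rho L)$ is isomorphic to $\mathcal G_k$ of the trivial link by an isomorphism preserving the peripheral structure. This isomorphism identifies every functorially invariant quotient of $\pi(L\#\rho L)$, with its peripheral structure, with a quotient of the group of the trivial link.*

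### 1.4. Discussion and remarks

The proof in [MR] has three stages.

1. Certain relations are shown to hold in $\mathcal F(L)$. For this a loop and $k$ nested balls are built in coordinates, from a multi-indexed family of paths and their push-offs [MR, Theorem 3.5].
2. A commutator computation shows that these relations make the cyclic subgroups generated by meridians subnormal [MR, Theorem 3.6].
3. Baer's Theorem on joins of subnormal subgroups [Ba] is applied. It is derived from the Hirsch–Plotkin Theorem by way of the Hirsch–Plotkin radical and an induction on the defect.

The simplification is to let a single elementary step, the passage from a finite set of meridians to finitely many conjugates of one of them, drive both the algebra and the geometry. Each ball is then just a regular neighborhood of a tree, chosen after the larger ball that contains it. The construction of the first stage reduces to general position, the second stage disappears, and of the third only the Hirsch–Plotkin Theorem for two subgroups remains.

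**Remarks. (i)** Several ingredients are old. The idea of certifying a finger move by nested balls is from [MR], as is the use of the Hirsch–Plotkin Theorem. Our descent takes the place of the induction on the defect in Baer's Theorem. Lemma 2.1 is classical, and its proof is a variant of the textbook one [Ro, 12.1.2], with an explicit finite set of commutators replacing the maximal condition. Lemma 2.3 is the familiar finger move computation; see [Mi], [Le]. Our tails are essentially Joyce's nooses [Jo].

**(ii)** For $k=0$ nilpotence follows by counting: a commutator vanishes once some meridian occurs in it twice. A similar count works, by their definition, for the $k$-reduced groups of [AMY]. The arXiv version of [MM, Lemma 2.4] asserts that $k+2$ occurrences suffice in $\mathcal G_k(L)$, which would give a quick proof that this group is nilpotent. That assertion fails for $k=1$, as we show in the Appendix.

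## 2. Nilpotence

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Longer commutators are left-normed, and $\gamma_r$ denotes the lower central series. For finite nonempty subsets $S,S'$ of a group, we write
$$S'\prec S\quad\text{if}\quad S'\subset\{x^g\mid g\in\langle S\rangle\}\ \text{ for some }x\in S.$$

### 2.1. One step in the group

A group is *locally nilpotent* if each of its finite subsets generates a nilpotent subgroup.

**Lemma 2.1 (Hirsch–Plotkin).** *If $H$ and $K$ are locally nilpotent normal subgroups of a group, then so is $HK$.*

*Proof.* It suffices to show that $G=\langle X\cup Y\rangle$ is nilpotent whenever $X\subset H$ and $Y\subset K$ are finite and closed under inversion. Consider
$$X^*=\{[x,y_1,\dots,y_r]\mid r\ge0,\ x\in X,\ y_i\in Y\}\subset H.$$
Since $[x,y_1]=(y_1^{-1})^xy_1$, for $r\ge1$ the displayed commutator lies in $\gamma_r\langle Y^x\cup Y\rangle$. The group $\langle Y^x\cup Y\rangle\subset K$ is nilpotent, so these commutators are trivial for large $r$. Hence $X^*$ is finite and $H_0=\langle X^*\rangle$ is nilpotent, of class $c$ say.

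The subgroup $H_0$ contains $X$, and it is normalized by $Y$ because $u^y=u[u,y]$. So it is normal in $G$. By symmetry, $Y$ lies in a nilpotent normal subgroup $K_0$ of $G$, of class $d$ say.

We finish with Fitting's count. The subgroups $\gamma_rH_0$ are normal in $G$, so a commutator with $r\ge1$ entries from $X$ lies in $\gamma_rH_0$. The same holds for $Y$ and $K_0$. Thus every commutator of weight $c+d+1$ in the generators $X\cup Y$ is trivial, and $G$ is nilpotent. $\square$

**Lemma 2.2.** *Let $S$ be a finite subset of a group and $p$ a homomorphism of that group. If $p\langle S\rangle$ is not nilpotent, then $p\langle S'\rangle$ is not nilpotent for some $S'\prec S$.*

*Proof.* Otherwise the normal closure in $p\langle S\rangle$ of each $p(x)$, $x\in S$, is locally nilpotent. The product of these finitely many normal closures is $p\langle S\rangle$. By Lemma 2.1 this finitely generated group is nilpotent. $\square$

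### 2.2. One step in the link complement

From now until the end of §2, $\mathcal F$ is functorially invariant under strong $k$-quasi-isotopy.

**Lemma 2.3.** *If a crossing change of $L$ in a ball $C$ passes through a strong $k$-quasi-embedding, then $\pi_1(C\setminus L)$ has abelian image in $\mathcal F(L)$.*

*Proof.* We may put the basepoint on $\partial C$, above the crossing. Take the usual loops $a,a'$ around the two ends of the upper strand of $L$, and $b,b'$ around those of the lower strand. They lie in $\partial C\setminus L\subset E$, and when suitably oriented they satisfy $ab'=ba'$. The group $\pi_1(C\setminus L)$ is generated by $a$ and $b$, and
$$a'=a,\quad b'=b^a\ \text{ in }\pi(L);\qquad\qquad b'=b,\quad a'=a^b\ \text{ in }\pi(L').\tag{2.1}$$
By functoriality, the relation $b'=b$ holds in $\mathcal F(L)$ too. So $b^a=b$ there. $\square$

Fix a basepoint $*\in\operatorname{Int}M\setminus L$. A *tail* is a path $t$ in $\operatorname{Int}M$ that starts at $*$ and meets $L$ only at its other end, the *tip*. It defines a meridian $x_t$: follow $t$ almost to the tip, go once around $L$ in the positive direction, and return. Every meridian arises in this way.

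The meridian $x_t$ is represented by a loop in any neighborhood of $t$. It is unchanged by a homotopy through tails, during which the tip may slide along $L$. If $g$ is a loop at $*$ in $\operatorname{Int}M\setminus L$ and $\bar g$ is its reverse, then $x_{\bar gt}=(x_t)^g$.

Say that an open set $U$ *carries* a set of meridians if each of them has a tail in $U$.

**Lemma 2.4.** *Suppose that an open set $U\subset\operatorname{Int}M$ carries $S$, and that $S'\prec S$. Then $U$ contains an arc $A\subset L$ and a ball $B$ such that $B\cap L\subset A$ and $\operatorname{Int}B$ carries $S'$. If $S'$ has two elements, $B$ can be chosen to meet $L$ in a trivial two-string tangle.*

*Proof.* Write $S'=\{x^{g_1},\dots,x^{g_r}\}$ with $x\in S$ and $g_i\in\langle S\rangle$, and let $t\subset U$ be a tail of $x$. The elements of $S$ are represented by loops in $U\setminus L$, hence so are the $g_i$. Thus $x^{g_i}$ has the tail $\bar g_it\subset U$.

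These $r$ tails have a common tip. Choose an arc $A\subset L\cap U$ containing it in its interior. By general position, a small homotopy through tails makes them embedded and disjoint except at $*$, with distinct tips in $\operatorname{Int}A$. Their union $T\subset U$ is then a tree that misses the compact set $L\setminus\operatorname{Int}A$.

Let $B$ be a small regular neighborhood of $T$ in the pair $(M,L)$. Since $T$ is a tree, $B$ is a ball. It lies in $U$, meets $L$ only within $A$, and has $T$ in its interior. If $r=2$, then $T$ is an arc joining two points of $L$, so $B$ meets $L$ in a trivial two-string tangle. $\square$

### 2.3. The descent

**Proposition 2.5.** *If $S_0\prec S_1\prec\dots\prec S_{k+1}$ are finite sets of meridians of $L$, then the elements of $S_0$ commute in $\mathcal F(L)$.*

*Proof.* We may assume that $S_0$ has two elements. The set $\operatorname{Int}M$ carries $S_{k+1}$. Apply Lemma 2.4 to it, then to the interior of the resulting ball, and so on, $k+1$ times in all. We obtain arcs $A_k,\dots,A_0\subset L$ and balls $B_k,\dots,B_0$ such that $\operatorname{Int}B_j$ carries $S_j$ and
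$$B_j\cap L\subset A_j\quad(j\le k),\qquad A_j\cup B_j\subset B_{j+1}\quad(j<k).\tag{2.2}$$
Moreover, $C=B_0$ meets $L$ in a trivial two-string tangle.

Let $f$ be the singular link of a crossing change in $C$, with double point $z$. Both points of $f^{-1}(z)$ lie in the arc $L^{-1}(A_0)$; let $J_0$ be the subarc between them. Put $P_0=\{z\}$, and put $P_j=B_j$ and $J_j=L^{-1}(A_j)$ for $1\le j\le k$.

The map $f$ differs from $L$ only within $C$, and $C$ lies in every $B_j$. Therefore $f^{-1}(B_j)=L^{-1}(B_j)$ and $f(J_j)\subset A_j\cup B_j$. So (2.2) implies (1.1), and $f$ is a strong $k$-quasi-embedding. Both elements of $S_0$ are represented by loops in $C\setminus L$, and Lemma 2.3 applies. $\square$

**Theorem 2.6.** *If $\mathcal F$ is functorially invariant under strong $k$-quasi-isotopy for some $k$, then $\mathcal F(L)$ is nilpotent for every link or string link $L$.*

*Proof.* Suppose not, and let $S_{k+1}$ be a finite set of meridians generating $\pi(L)$. Applying Lemma 2.2 $k+1$ times, we get $S_0\prec\dots\prec S_{k+1}$ with $p_L\langle S_0\rangle$ not nilpotent. By Proposition 2.5 this group is abelian, a contradiction. $\square$

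**Remark.** The descent can start from any finite set of meridians. So for links in an arbitrary oriented $3$-manifold, the same proof shows that the meridians generate a locally nilpotent subgroup of $\mathcal F(L)$.

## 3. Cancellation

### 3.1. The finest invariant quotient

For an element $x$ of a group $G$, put $\langle x\rangle_0=G$ and $\langle x\rangle_{j+1}=\langle x^g\mid g\in\langle x\rangle_j\rangle$. For a conjugation invariant set $X\subset G$, let
$$\mu_k(G,X)=\bigl\langle\,[x,x^g]\ \big|\ x\in X,\ g\in\langle x\rangle_k\,\bigr\rangle.$$
This is a normal subgroup, and an epimorphism $\varphi\colon G\to G'$ maps it onto $\mu_k(G',\varphi X)$. Taking for $X$ the set of all meridians, we get a subgroup $\mu_k(L)$ of $\pi(L)$ and the quotient $\mathcal G_k(L)=\pi(L)/\mu_k(L)$.

The next statement is contained in [MR, Theorems 3.2, 3.5 and 3.6]. The proof of part (b) condenses the argument given there.

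**Theorem 3.1.** (a) *If $\mathcal F$ is functorially invariant under strong $k$-quasi-isotopy, then $p_L$ factors through $\mathcal G_k(L)$.*

(b) *$\mathcal G_k$ is functorially invariant under $k$-quasi-isotopy. In particular, $\mathcal G_k(L)$ is nilpotent.*

*Proof.* (a) Let $x$ be a meridian and $g\in\langle x\rangle_k$, and put $S_0=\{x,x^g\}$. Suppose that $j<k$ and that $S_j$ consists of finitely many conjugates of $x$ by elements of $\langle x\rangle_{k-j}$. These elements are words in finitely many conjugates of $x$ by elements of $\langle x\rangle_{k-j-1}$. Let $S_{j+1}$ consist of the latter conjugates and $x$. Finally, let $S_{k+1}$ be a finite generating set of meridians containing $x$. Then $S_0\prec\dots\prec S_{k+1}$, and $p_L[x,x^g]=1$ by Proposition 2.5.

(b) Consider a crossing change through a $k$-quasi-embedding $f$. Choose nested open regular neighborhoods $U_0\subset\dots\subset U_k$ of the polyhedra $P_j\cup f(J_j)$ in the pair $(M,f(N))$. By (1.1), each $f^{-1}(U_j)$ is a regular neighborhood of $J_j$, hence connected. The inclusions $U_j\subset U_{j+1}$ are null-homotopic. After shrinking $C$ towards $z$ we may assume that $C\subset U_0$, so that each $U_j\cap L$ is connected.

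Keep the notation of Lemma 2.3, and let $\Gamma_j$ be the image of $\pi_1(U_j\setminus L)$ in $\pi(L)$. Sliding tips along $U_j\cap L$ shows that every meridian with a tail in $U_j$ is conjugate to $a^{\pm1}$ by an element of $\Gamma_j$. For $j<k$, a loop in $U_j\setminus L$ bounds a singular disk in $U_{j+1}$ transverse to $L$. So it is a product of meridians with tails in $U_{j+1}$ and their inverses. Hence
$$\Gamma_j\subset\langle a^g\mid g\in\Gamma_{j+1}\rangle,$$
and by induction $\Gamma_0\subset\langle a\rangle_k$. Since $b^{\pm1}=a^g$ for some $g\in\Gamma_0$, we get $[a,b]\in\mu_k(L)$. Symmetrically, $[a,b]\in\mu_k(L')$.

By van Kampen's Theorem, $\pi(L)$ and $\pi(L')$ are obtained from $\pi_1(E)$ by imposing $a'=a$ and $b'=b$, respectively. Let $\Pi$ be obtained by imposing both relations. By (2.1), $\Pi$ is the quotient of either link group by the normal closure of $[a,b]$. The meridians of $L$ and of $L'$ have the same image $X\subset\Pi$, namely the conjugates of one meridian of each component, chosen in $E$. Thus $\mathcal G_k(L)$ and $\mathcal G_k(L')$ are both equal to $\Pi/\mu_k(\Pi,X)$, as quotients of $\pi_1(E)$. Nilpotence now follows from Theorem 2.6. $\square$

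### 3.2. Concordance

Stallings' Theorem [St] says that a homomorphism $G\to G'$ which is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms $G/\gamma_cG\to G'/\gamma_cG'$ for all finite $c$.

By Alexander duality, it applies to the inclusions of the complements of concordant links $L_0,L_1$ into the complement of the concordance. This gives isomorphisms $\pi(L_0)/\gamma_c\cong\pi(L_1)/\gamma_c$. They match the meridian–longitude pairs up to simultaneous conjugation, as one sees by sliding these pairs along the concordance.

**Corollary 3.2.** *The group $\mathcal G_k(L\#\rho L)$ is isomorphic to $\mathcal G_k$ of the trivial link by an isomorphism preserving the peripheral structure. This isomorphism identifies every functorially invariant quotient of $\pi(L\#\rho L)$, with its peripheral structure, with a quotient of the group of the trivial link.*

*Proof.* It is well known that $L_0=L\#\rho L$ is concordant to the trivial link $L_1$; the product of a string link with an interval provides the concordance. By Theorem 3.1(b), there is a $c$ with $\gamma_c\pi(L_i)\subset\mu_k(L_i)$ for $i=0,1$. The isomorphism $\pi(L_0)/\gamma_c\cong\pi(L_1)/\gamma_c$ takes meridians onto meridians, hence the image of $\mu_k(L_0)$ onto that of $\mu_k(L_1)$. So it descends to $\mathcal G_k$. The second assertion follows from Theorem 3.1(a). $\square$

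## Appendix. Counting occurrences does not suffice

Let $x_1,x_2,x_3$ be meridians that freely generate the group of the trivial three-component link $O$. We show that $[x_1,x_2,x_1,x_3,x_1]\ne1$ in $\mathcal G_1(O)$, although $x_1$ occurs in it three times.

Let $D$ be the free group of exponent $3$ on $u,v,w$. By [LW], $D$ has class $3$, conjugate elements of $D$ commute, and $[v,w,u]\ne1$. Define automorphisms $\eta\colon u\mapsto uv$ and $\zeta\colon u\mapsto uw$, both fixing $v$ and $w$. Put $G=D\rtimes\langle\eta,\zeta\rangle$.

The normal closure $V$ of $v$ in $D$ is abelian and is normal in $G$. The automorphism $\eta$ is trivial on $D/V$. It is also trivial on $V$, since $(v^g)^\eta=v^{g^\eta}$ and $g^\eta\in gV$ for $g\in D$. Automorphisms that are trivial on both $V$ and $D/V$ commute with each other. Every conjugate of $\eta$ in $G$ is the product of such an automorphism and an element of $V$. So $\eta$ commutes with all its conjugates, and likewise so does $\zeta$. Also, $u$ commutes with $u^g$ for all $g\in\langle u\rangle_1\subset D$.

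Hence $x_1\mapsto u$, $x_2\mapsto\eta$, $x_3\mapsto\zeta$ defines a homomorphism $\mathcal G_1(O)\to G$. We have $[u,\eta]=v$ and
$$[v,u,\zeta]=[v,u]^{-1}[v,uw]\equiv[v,w]\pmod{\gamma_3D}.$$
So our commutator is sent to $[v,w,u]\ne1$.
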